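\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\dArea}{dArea}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{def*}{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[The optimal uniform lower bound]{The optimal uniform lower bound on Weil-Petersson distance by injectivity radius}
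\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best genus-independent Lipschitz constant for the square root of the injectivity radius at a point along Weil-Petersson geodesics. In the normalization in which Wu derived the constant $0.3884$, the best constant is $1/(2\sqrt{2\pi})=0.1994\ldots$; in the normalization of Riera's formula it is $1/\sqrt{2\pi}$. The best constant in genus $g$ is smaller by an amount comparable to $1/\ln g$. We also lower the Lipschitz constant of the square root of the systole of closed surfaces from $1/2$ to $0.4515$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be a closed oriented surface of genus $g\geq2$, let $\sM_{-1}$ be the space of hyperbolic metrics on it, and let $\sT_g=\sM_{-1}/\Diff_0(S_g)$ be its Teichm\"uller space. A smooth curve $X_t$ in $\sM_{-1}$ is \emph{horizontal} if $\partial_tX_t=\re\Psi_t$ for a holomorphic quadratic differential $\Psi_t$ on $X_t$. Every smooth path in $\sT_g$ has a horizontal lift. Along such a lift one can follow the injectivity radius $\inj_{X_t}(p)$ at a fixed point $p\in S_g$. We use the following convention from \cite{Wu20}.

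\begin{def*}
For $X,Y\in\sT_g$ and $p\in S_g$, the symbol $\big|\sqrt{\inj_X(p)}-\sqrt{\inj_Y(p)}\big|$ denotes the supremum of $\big|\sqrt{\inj_{X_0}(p)}-\sqrt{\inj_{X_1}(p)}\big|$ over all horizontal lifts $(X_t)_{0\leq t\leq1}$ of the Weil-Petersson geodesic from $X$ to $Y$.
\end{def*}

Rupflin and Topping \cite[Lemma 2.2]{RT18} bounded this quantity by a genus-dependent multiple of the Weil-Petersson distance. Wu \cite[Theorem 1.1]{Wu20} gave the genus-independent multiple $0.3884$ and noted that it is not optimal.

To state the optimal constant we must distinguish two normalizations, which differ by a factor $2$. Let $\|\cdot\|$ be the Petersson norm \eqref{norm}.
\begin{itemize}
\item We write $\dist_{wp}$ for the distance in which a horizontal curve has speed $\frac12\|\Psi_t\|$. This is the $L^2$-norm of its harmonic Beltrami differential, and is the normalization of \cite{Rie05,BB22}.
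\item We write $\dist^*_{wp}=2\dist_{wp}$ for the distance in which the speed is $\|\Psi_t\|$. The constant $0.3884$ is computed for this distance, since in \cite[Section 5]{Wu20} the tensor $\partial_tX_t$ itself is treated as a Beltrami differential of unit norm.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{mt}
For all $g\geq2$, $p\in S_g$ and $X,Y\in\sT_g$,
\[
\Big|\sqrt{\inj_X(p)}-\sqrt{\inj_Y(p)}\Big|\leq\frac{\dist_{wp}(X,Y)}{\sqrt{2\pi}}=\frac{\dist^*_{wp}(X,Y)}{2\sqrt{2\pi}}.
\]
No smaller constant is valid in all genera.
\end{theorem}

\begin{rem}
(1) For $\dist^*_{wp}$, Theorem \ref{mt} replaces $0.3884$ by the optimal value $0.1994\ldots$. For $\dist_{wp}$, Wu's constant becomes $0.7768$ and the optimal value is $0.3989\ldots$. In particular \cite[Theorem 1.1]{Wu20} would be false in large genus if it were read with $\dist_{wp}$.

(2) We use no estimate from \cite{Wu20}. The argument for thick points in \cite[Proposition 5.3]{Wu20} lets $r_0\to0$ in $C(r_0)\sqrt{r_0}$, where $C(r_0)\sim1/(\sqrt\pi\,r_0)$ is the constant of Teo \cite{Teo09}. This limit is infinite, so that step needs repair.
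\end{rem}

Let $K_g$ be the least constant such that the left side in Theorem \ref{mt} is at most $K_g\dist_{wp}(X,Y)$ for all $X,Y\in\sT_g$. We do not find $K_g$ exactly, but we find the order of its gap to the uniform constant.

\begin{theorem}\label{mt-2}
There is a universal constant $C>0$ such that for all $g\geq2$,
\[
1-\frac{C}{\ln g}\leq2\pi K_g^2\leq1-\frac1{100\ln(4g-2)}.
\]
\end{theorem}

The upper bounds come from one inequality on a single surface.

\begin{theorem}\label{mt-3}
Let $X$ be a closed hyperbolic surface, $p\in X$ and $r=\inj_X(p)$. Let $\sigma:[0,2r]\to X$ be a shortest geodesic loop at $p$, of unit speed. Then every holomorphic quadratic differential $\phi$ on $X$ satisfies
\[
\left|\int_0^{2r}\phi(\sigma',\sigma')\,d\tau\right|^2\leq\frac8\pi\left(r-\frac{\min\{r,1\}}{100}\right)\|\phi\|^2 .
\]
\end{theorem}

For a short closed geodesic of length $2r$, Riera's formula \cite{Rie05} gives the best factor as asymptotically $4r/\pi$. The extra factor $2$ is caused by long loops which go out to a thin part, turn around it, and come back along almost the same path.

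The reduction to Theorem \ref{mt-3} is the first variation formula of \cite{RT18}. The arguments in \cite{RT18,Wu20} then estimate $\phi$ pointwise along $\sigma$. Here the whole integral is instead computed in an orthogonal basis. For short loops we use Fourier series on a collar, as Bridgeman and Wu \cite{BW21} do for pointwise bounds. For long loops we use Taylor series at $p$, as in \cite{Teo09}. The embedded ball about $p$ is too small for this purpose, and we replace it by a hyperbolic version of Blichfeldt's weight from the theory of sphere packings \cite{Bl29}.

Finally, let $\ell_{sys}(X)$ be the length of a shortest closed geodesic of $X$. Wu \cite{Wu19} proved that $\sqrt{\ell_{sys}}$ is uniformly Lipschitz. The constant $0.5492$ is stated in \cite{Wu20}, and Bridgeman and Bromberg \cite[Corollary 6.7]{BB22} obtained $1/2$ for $\dist_{wp}$. A separate short argument improves this.

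\begin{theorem}\label{mt-4}
For all $g\geq2$ and $X,Y\in\sT_g$,
\[
\Big|\sqrt{\ell_{sys}(X)}-\sqrt{\ell_{sys}(Y)}\Big|\leq0.4515\,\dist_{wp}(X,Y).
\]
\end{theorem}

We do not claim that $0.4515$ is optimal. By Riera's formula it cannot be lowered below $1/\sqrt{2\pi}$.

\medskip
\noindent\textbf{Plan of the paper.} Section \ref{s-prel} fixes notation. Short loops are treated in Section \ref{s-short}. For long loops, Section \ref{s-long} reduces the problem to a series, which is estimated in Section \ref{s-ineq}. The upper bounds are deduced in Section \ref{s-upper}. Section \ref{s-large} shows that they are sharp in large genus, and Section \ref{s-sys} proves Theorem \ref{mt-4}.

\section{Preliminaries}\label{s-prel}

\subsection{Shortest loops}
Let $X=\bH/\Gamma$ be a closed hyperbolic surface of genus $g$, and let $\sigma$ be a shortest geodesic loop at $p$. Throughout we write
\[
r=\inj_X(p),\qquad s=\sinh r,\qquad c=\cosh r .
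\]
The ball of radius $r$ about $p$ is embedded, so $2\pi(c-1)\leq4\pi(g-1)$ and
\begin{equation}\label{area}
r\leq\ln(4g-2).
\end{equation}
Lift $\sigma$ to a segment $[\tilde p,A\tilde p]$ with $A\in\Gamma$. Distinct points of $\Gamma\tilde p$ are at distance at least $2r$. If $\ell$ is the translation length of $A$ and $\rho$ is the distance from $\tilde p$ to its axis, then
\begin{equation}\label{disp}
\sinh\big(\tfrac12\dist(\tilde p,A^n\tilde p)\big)=\sinh(n\ell/2)\cosh\rho\qquad(n\geq1).
\end{equation}
A proper root of $A$ would move $\tilde p$ less than $A$ does, so $A$ is primitive.

Let $\omega\in(0,\pi]$ be the angle at $\tilde p$ between $[\tilde p,A\tilde p]$ and $[\tilde p,A^{-1}\tilde p]$. Apply \eqref{disp} with $n=2$ to the base of the isosceles triangle that they span. This gives $\sinh(2r)\sin(\omega/2)=\sinh\ell\cosh\rho\geq2s$, that is,
\begin{equation}\label{angle}
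\cos\omega\leq1-2/c^2 .
\end{equation}

\subsection{The Weil-Petersson metric}
Write the hyperbolic metric as $\lambda|dz|^2$. The Petersson norm of a holomorphic quadratic differential $\phi=\phi(z)dz^2$ is given by
\begin{equation}\label{norm}
\|\phi\|^2=\int_X\frac{|\phi|^2}{\lambda^2}\dArea=\int_X\frac{|\phi|^2}{\lambda}\,dx\,dy .
\end{equation}
The harmonic Beltrami differential $\mu=\bar\phi/\lambda$ has Weil-Petersson norm $\|\phi\|$. Since $\lambda|dz+t\mu\,d\bar z|^2=\lambda|dz|^2+2t\re\phi+O(t^2)$, it corresponds to the horizontal variation $2\re\phi$.

For a unit speed geodesic arc $\sigma$ put
\[
\F_\sigma(\phi)=\int_\sigma\phi(\sigma',\sigma')\,d\tau .
\]
This does not depend on the orientation of $\sigma$. We write $\|\F_\sigma\|$ for its operator norm with respect to \eqref{norm}.

\begin{lemma}[Rupflin-Topping, {\cite[Lemmas 2.1 and 2.5]{RT18}}]\label{RT}
Let $X_t$ be a horizontal curve with $\partial_tX_t=2\re\phi_t$. Then $r(t)=\inj_{X_t}(p)$ is locally Lipschitz. Wherever it is differentiable, and for any shortest loop $\sigma$ at $p$ in $X_t$,
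\[
r'(t)=\frac14\int_\sigma\partial_tX_t(\sigma',\sigma')\,d\tau=\frac12\re\F_\sigma(\phi_t).
\]
\end{lemma}

\subsection{Collars}\label{ss-collar}
We use the strip model $\{w=x+iy:\ |y|<\pi/2\}$, with metric $|dw|/\cos y$. The distance $\rho$ to the real axis satisfies $\cosh\rho=1/\cos y$ and $\tanh\rho=|\sin y|$. Let $A(w)=w+\ell$ be a primitive element of $\Gamma$. The Collar Lemma \cite[Chapter 4]{Bu10} states that the corresponding closed geodesic is simple if $\ell\leq2\arcsinh1$. It also states that, whenever the geodesic is simple, the annulus $\{|y|<\theta\}/\langle A\rangle$ embeds in $X$ for $\cos\theta=\tanh(\ell/2)$.

Expand $\phi=\sum_k\phi_ke^{-ikw}dw^2$, where $k$ runs over $\frac{2\pi}\ell\Z$. For any $\theta$ for which the annulus embeds, Parseval's identity gives
\begin{equation}\label{pars}
\|\phi\|^2\geq\ell\sum_k|\phi_k|^2W_k,\qquad W_k=\int_{-\theta}^{\theta}e^{2ky}\cos^2y\,dy .
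\end{equation}
In particular $W_0=\theta+\sin\theta\cos\theta$.

\section{A bound for short loops}\label{s-short}

\begin{proposition}\label{short}
If $c\leq1.39$, then $\|\F_\sigma\|^2\leq0.9\cdot\dfrac{8r}\pi$.
\end{proposition}

\begin{proof}
Here $1/s>1.035$ and $\ell\leq2r<1.714<2\arcsinh1$. So \eqref{pars} holds with $\cos\theta=\tanh(\ell/2)$. Note that $\cot\theta=\sinh(\ell/2)$ and $\theta>\pi/4$.

We may place the endpoints of the lifted loop at $\pm\ell/2+iy_0$ with $y_0\geq0$. By \eqref{disp}, $\sinh(\ell/2)=s\cos y_0$. Therefore
\[
\beta:=\frac{\cos y_0}{\cos\theta}=\frac{\cosh(\ell/2)}{s}>1.035,
\]
and in particular $y_0<\theta$. The lifted loop lies on the geodesic $\sin y=\sin y_1\cosh x$, where $\sin y_1=\sin y_0/\cosh(\ell/2)$. It follows that
\begin{equation}\label{y1}
\cos y_1=\frac{c\cos y_0}{\cosh(\ell/2)},\qquad \tan y_1\sinh(\ell/2)=\tanh r\sin y_0 .
\end{equation}
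On this geodesic the holomorphic function
\[
\xi(w)=\frac{1+i\sin y_1\sinh w}{\cos y_1}
\]
equals $(\cos^2y+i\sin y_1\sinh x\cos y)/\cos y_1$, which is the unit tangent vector. Hence $\F_\sigma(\phi)=\int_\sigma\phi\,\xi\,dw$. Put $F_k=\int_\sigma e^{-ikw}\xi\,dw$. By \eqref{pars} and the Cauchy-Schwarz inequality,
\begin{equation}\label{modes}
\|\F_\sigma\|^2\leq\sum_k\frac{|F_k|^2}{\ell W_k}.
\end{equation}

\emph{The zero mode.} Along $\sigma$ we have $|\xi|=\cos y$ and $dx/d\tau=\cos^2y/\cos y_1$. Thus $|F_0|\leq\int_\sigma\cos^2y\,d\tau=\ell\cos y_1$. Since $t/\cosh t$ increases on $[0,1]$, we have $\ell/\cosh^2(\ell/2)\leq2r/c$. Using \eqref{y1} and $W_0\geq\pi/4+1/2$, we get
\begin{equation}\label{zero}
\frac{|F_0|^2}{\ell W_0}\leq\frac{2rc\cos^2y_0}{\pi/4+1/2}\leq0.9\cdot\frac{8r}\pi\cos^2y_0 .
\end{equation}

\emph{The other modes.} For $k\neq0$ the constant term of $\xi$ contributes nothing, by periodicity. A primitive of $e^{-ikw}\sinh w$ is $e^{-ikw}(\cosh w+ik\sinh w)/(1+k^2)$. With \eqref{y1} this gives
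\[
|F_k|=2\tanh r\sin y_0\,\frac{|k\cos y_0+\sin y_0|}{1+k^2}\,e^{ky_0}.
\]
Let $k=2\pi n/\ell$ with $n\geq1$. Then $k>3.66$ and $k\cot\theta\geq\pi n$, and $W_{\pm k}\geq\cos^2\theta\sinh(2k\theta)/k$. Since $\sin y_0/(k\cos\theta)\leq1/(\pi n)$, we obtain
\begin{equation}\label{pair}
\frac{|F_k|^2+|F_{-k}|^2}{\ell W_k}\leq\frac{4\tanh^2r\sin^2y_0}{\pi n}\Big(\beta+\frac1{\pi n}\Big)^2\frac{\cosh(2ky_0)}{\sinh(2k\theta)} .
\end{equation}
Set $\Delta=(\cos y_0-\cos\theta)/\sin\theta=(\beta-1)\cot\theta$. Then $\Delta\leq\theta-y_0$ and $k\Delta\geq\pi n(\beta-1)$. Also $\Delta\leq\tan(\theta/2)\leq\theta-0.371$, because $\theta-\tan(\theta/2)$ increases on $[\pi/4,\pi/2]$. Hence
\begin{align*}
\frac{\cosh(2ky_0)}{\sinh(2k\theta)}&=\frac{e^{-2k(\theta-y_0)}+e^{-2k(\theta+y_0)}}{1-e^{-4k\theta}}\\
&\leq\frac{1+e^{-0.742k}}{1-e^{-\pi k}}\,e^{-2k\Delta}\leq1.07\,e^{-2\pi n(\beta-1)} .
\end{align*}
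Each term of the next series decreases in $\beta\geq1$, so
\begin{multline*}
\sum_{n\geq1}\frac1n\Big(\beta+\frac1{\pi n}\Big)^2e^{-2\pi n(\beta-1)}\\
\leq1.035^2\ln\frac1{1-e^{-0.07\pi}}+\frac{2.07\,\zeta(2)}\pi+\frac{\zeta(3)}{\pi^2}<2.95 .
\end{multline*}
The function $\tanh^2r/r$ increases on $(0,1]$, and its value at $c=1.39$ is less than $0.564$. So the sum of \eqref{pair} over $n\geq 1$ is at most
\[
\frac4\pi\cdot0.564\,r\cdot1.07\cdot2.95\,\sin^2y_0\leq0.9\cdot\frac{8r}\pi\sin^2y_0 .
\]
Adding \eqref{zero} and using \eqref{modes} finishes the proof.
\end{proof}

\section{A bound for long loops}\label{s-long}

The following lemma carries Blichfeldt's inequality \cite{Bl29} over to the hyperbolic plane. Put
\[
f(d)=\max\Big\{0,\ 1-\frac{\sinh^2d}{2s^2}\Big\}.
\]

\begin{lemma}\label{blich}
If points $p_i\in\bH$ have mutual distances at least $2r$, then $\sum_if(\dist(z,p_i))\leq1$ for every $z\in\bH$.
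\end{lemma}

\begin{proof}
Use the hyperboloid model, with $\langle z,z'\rangle=\cosh\dist(z,z')$. Keep only the finitely many indices with $a_i=f(\dist(z,p_i))>0$; we may assume there is at least one. Put $S=\sum a_i$ and $U=\sum a_ip_i$. We have $\langle p_i,p_j\rangle\geq\cosh2r$ for $i\neq j$, and $\langle p_i,p_i\rangle=\cosh2r-2s^2$. So
\[
\langle U,U\rangle\geq S^2\cosh2r-2s^2\sum a_i^2 .
\]
The form is negative definite on $z^\perp$, and $\langle z,p_i\rangle^2=\cosh2r-2s^2a_i$. Therefore
\[
\langle U,U\rangle\leq\langle U,z\rangle^2\leq S\sum a_i\langle z,p_i\rangle^2=S^2\cosh2r-2s^2S\sum a_i^2 .
\]
Comparing the two lines gives $S\leq1$.
\end{proof}

Define
\begin{equation}\label{qk}
q=1-\frac1{2c},\qquad\kappa=\frac3{2c+1},\qquad e_j=q^j\Big(\frac1j+\kappa+\frac{1-\kappa}{j+2}\Big),
\end{equation}
and define a function $E$ on $[-1,1]$ by
\[
E(\cos\omega)=\sum_{j\geq1}e_j\cos^2\frac{(j+1)\omega}2 .
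\]

\begin{proposition}\label{long}
Every shortest loop $\sigma$, with angle $\omega$ as in Section \ref{s-prel}, satisfies $\|\F_\sigma\|^2\leq\dfrac4\pi E(\cos\omega)$.
\end{proposition}

\begin{proof}
Work in the unit disk $\bD$, with metric $2|dz|/(1-|z|^2)$ and $\tilde p=0$. Write $\phi=\sum_{j\geq1}\phi_jz^{j-1}dz^2$, and put
\[
b=\sqrt{2c^2-1},\qquad v=\frac{c-1}{c+1}=\tanh^2\frac r2,\qquad V=\frac{b-1}{b+1}.
\]
After a rotation, the two halves of $\sigma$ lift to the radii from $0$ to $\sqrt v\,e^{\pm i\omega/2}$. On these radii the differential $z^{j-1}dz^2$ has integral $\frac12e^{\pm i(j+1)\omega/2}\int_0^{\sqrt v}t^{j-1}(1-t^2)\,dt$. Hence
\begin{equation}\label{taylor}
\F_\sigma(\phi)=\sum_{j\geq1}\phi_j\,v^{j/2}\,\frac{2+j(1-v)}{j(j+2)}\cos\frac{(j+1)\omega}2 .
\end{equation}

With $x=|z|^2$ we have $\sinh^2\dist(0,z)=4x/(1-x)^2$. Also $V+V^{-1}=2+2/s^2$. So $(1-x)^2f(\dist(0,z))$ equals $(V-x)(V^{-1}-x)$ for $x\leq V$, and vanishes for $x\geq V$. Apply Lemma \ref{blich} to the orbit of $0$ and unfold:
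\begin{align*}
\|\phi\|^2&\geq\int_\bD f(\dist(0,z))\frac{|\phi|^2}{\lambda^2}\dArea\\
&=\frac\pi4\sum_{j\geq1}|\phi_j|^2\int_0^Vx^{j-1}(V-x)(V^{-1}-x)\,dx\\
&=\frac\pi4\sum_{j\geq1}|\phi_j|^2\,V^j\,\frac{2+j(1-V^2)}{j(j+1)(j+2)} .
\end{align*}
By \eqref{taylor} and the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
\|\F_\sigma\|^2\leq\frac4\pi\sum_{j\geq1}\frac{j+1}{j(j+2)}\Big(\frac vV\Big)^j\frac{(2+j(1-v))^2}{2+j(1-V^2)}\cos^2\frac{(j+1)\omega}2 .
\end{equation}

It remains to simplify the coefficients. Since $2bc\leq b^2+c^2=3c^2-1$,
\[
\frac vV=\frac{(b+1)^2}{2(c+1)^2}=\frac{c^2+b}{(c+1)^2}\leq q .
\]
Since $9b^2c^2-(4c^2-1)^2=(2c^2+1)(c^2-1)\geq0$,
\[
\frac{(1-v)^2}{1-V^2}=\frac2b\cdot\frac vV\leq\frac{2c-1}{bc}\leq\kappa .
\]
One more use of the Cauchy-Schwarz inequality gives
\[
\frac{(2+j(1-v))^2}{2+j(1-V^2)}\leq2+j\,\frac{(1-v)^2}{1-V^2}\leq2+j\kappa .
\]
Finally $q^j(j+1)(2+j\kappa)/(j(j+2))=e_j$, so \eqref{cs} implies the claim.
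\end{proof}

\section{One elementary inequality}\label{s-ineq}

\begin{proposition}\label{ineq}
If $c\geq1.39$ and $-1\leq u\leq1-2/c^2$, then $E(u)\leq2r-\frac1{50}$.
\end{proposition}

We show that $E$ is convex and then check two endpoints. For $u=\cos\omega$ and $0\leq x<1$ put
\begin{equation}\label{H}
H(x,u)=\sum_{j\geq1}x^{j-1}\cos((j+1)\omega)=\frac{u(u-x)-(1-u^2)}{(u-x)^2+1-u^2}.
\end{equation}

\begin{lemma}\label{convex}
The function $E$ is convex on $[-1,1]$.
\end{lemma}

\begin{proof}
We have $e_j=\int x^{j-1}dm(x)$ for the positive measure
\[
dm=\big(1+(1-\kappa)x^2/q^2\big)\,dx+\kappa q\,\delta_q\quad\text{on }[0,q].
\]
So $E(u)=\frac12\int\big(\frac1{1-x}+H(x,u)\big)\,dm(x)$. A direct computation gives $\partial_u^2H=4(1-x^2)/(1-2xu+x^2)^3>0$.
\end{proof}

Put $\tilde e_j=q^j\big(\frac{2-\kappa}j+\kappa\big)$. Then $e_j\leq\tilde e_j$ for all $j$, and $e_1=\tilde e_1-\frac23(1-\kappa)q$. Thus
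\begin{equation}\label{tilde}
E(u)\leq\sum_{j\geq1}\tilde e_j\cos^2\frac{(j+1)\omega}2-\frac23(1-\kappa)q\,u^2 .
\end{equation}
Below we write $h=2c$, so that $q=1-1/h$ and $\kappa=3/(h+1)$.

\begin{lemma}\label{left}
If $c\geq1.39$, then $E(-1)\leq2r-\frac1{50}$.
\end{lemma}

\begin{proof}
At $\omega=\pi$ only odd $j$ contribute to \eqref{tilde}. Summing gives $E(-1)\leq P(h)$, where
\[
P(h)=\frac{2h-1}{2(h+1)}\ln(2h-1)+\frac32-\frac2{h+1}-\frac1{2(2h-1)}-\frac23(1-\kappa)q .
\]
At $h=2.78$ we have $P<1.689$ and $2r>1.713$. The product $(1-\kappa)q$ increases with $h$, and $\ln(2h-1)\leq(h+1)/2$. So for $h\geq2.78$,
\[
hP'(h)\leq\frac h{h+1}\Big(\frac74+\frac2{h+1}\Big)+\frac h{(2h-1)^2}\leq1.76+0.14<2 .
\]
On the other hand $h\frac{d}{dh}(2r)=2c/s>2$. Hence $2r-P$ increases with $h$.
\end{proof}

\begin{lemma}\label{right}
If $c\geq1.39$ and $u=\max\{0,1-2/c^2\}$, then $E(u)\leq2r-\frac1{50}$.
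\end{lemma}

\begin{proof}
By \eqref{H}, $H(x,u)\leq u(u-x)/((u-x)^2+1-u^2)$, and this bound is nonpositive for $x\geq u$. Therefore
\[
\int_0^qH(x,u)\,dx\leq\frac u2\ln\frac1{1-u^2}\leq\ln\frac{c^2}{2s},
\]
and the last quantity is nonnegative. If $c\leq4$, then $u\leq q$ and $H(q,u)\leq0$. If $c>4$, then
\[
H(q,u)\leq\frac{u-q}{1-u^2}=\frac{(c-4)c^2}{8s^2}\leq\frac c8 .
\]
Thus $\frac12\kappa qH(q,u)\leq\eta$, where $\eta=0$ for $c\leq4$ and $\eta=3/32$ for $c>4$. The sum in \eqref{tilde} is then
\begin{align*}
&\Big(1-\frac\kappa2\Big)\Big(\ln h+\int_0^qH(x,u)\,dx\Big)+\frac{\kappa(h-1)}2+\frac{\kappa q}2H(q,u)\\
&\qquad\leq\ln\frac{c^3}s-\frac\kappa2\ln h+\frac32-\kappa+\eta
\ \leq\ \ln\frac{c^3}s+\frac32(1-\kappa)+\eta,
\end{align*}
where we used $\ln h\geq1$. Since $e^{2r}=(c+s)^2\geq4cs$, we conclude that
\[
2r-E(u)\geq\ln\Big(4-\frac4{c^2}\Big)-(1-\kappa)\Big(\frac32-\frac23qu^2\Big)-\eta .
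\]
We bound the right side from below in three ranges.
\begin{itemize}
\item For $1.39\leq c\leq2$ we have $1-\kappa\leq2/5$, and it is at least $\ln1.92-0.6>0.05$.
\item For $2\leq c\leq4$ we have $1-\kappa\leq2/3$, and it is at least $\ln3-1>0.09$.
\item For $c>4$ we have $q,u\geq7/8$, and it is at least $\ln\frac{15}4-\frac32+\frac23\big(\frac78\big)^3-\frac3{32}>0.17$.
\end{itemize}
Each bound exceeds $1/50$.
\end{proof}

Proposition \ref{ineq} follows from Lemmas \ref{convex}, \ref{left} and \ref{right}.

\section{Proof of the upper bounds}\label{s-upper}

\begin{proof}[Proof of Theorem \ref{mt-3}]
If $c\leq1.39$, apply Proposition \ref{short}. If $c\geq1.39$, then \eqref{angle} and Propositions \ref{long} and \ref{ineq} give $\|\F_\sigma\|^2\leq\frac8\pi\big(r-\frac1{100}\big)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{mt} and \ref{mt-2}]
Let $X_t$ be a horizontal curve with $\partial_tX_t=2\re\phi_t$. By Lemma \ref{RT}, for almost every $t$,
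\begin{equation}\label{deriv}
\frac d{dt}\sqrt{\inj_{X_t}(p)}=\frac{\re\F_\sigma(\phi_t)}{4\sqrt r}.
\end{equation}
By Theorem \ref{mt-3} and \eqref{area}, the square of the right side is at most
\[
\frac1{2\pi}\Big(1-\frac1{100\max\{r,1\}}\Big)\|\phi_t\|^2\leq\frac1{2\pi}\Big(1-\frac1{100\ln(4g-2)}\Big)\|\phi_t\|^2 .
\]
For a lift of the geodesic from $X$ to $Y$ we have $\int\|\phi_t\|\,dt=\dist_{wp}(X,Y)$. Integrating \eqref{deriv} gives both upper bounds.
\end{proof}

The same proof applies to any horizontal curve, with its length in place of the distance.

\section{Sharpness for large genus}\label{s-large}

We first find almost extremal loops on cusped surfaces, and then approximate these by closed surfaces of prescribed genus.

For unit tangent vectors $\xi$ at $z\in\bD$ and $\xi'$ at $z'\in\bD$, let
\[
\mathcal K(\xi,\xi')=\frac{12}\pi\,\frac{\xi^2\,\overline{\xi'}^{\,2}}{(1-z\overline{z'})^4},\qquad\text{so that}\quad|\mathcal K|=\frac3{4\pi}\cosh^{-4}\frac{\dist(z,z')}2 .
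\]
This is the reproducing kernel of the disk for the norm \eqref{norm}. For any torsion-free Fuchsian group $\Gamma$, the reproducing kernel for square-integrable holomorphic quadratic differentials on $\bD/\Gamma$ is the Poincar\'e series of $\mathcal K$; see \cite[Chapter III]{Kra72}. So for a geodesic segment $\sigma$, the norm of $\F_\sigma$ on this space satisfies
\begin{equation}\label{poinc}
\|\F_\sigma\|_\Gamma^2=\sum_{\gamma\in\Gamma}\iint\mathcal K\big(\sigma'(\tau),\gamma_*\sigma'(\tau')\big)\,d\tau\,d\tau' .
\end{equation}
Suppose that the injectivity radius is at least $\varepsilon$ along $\sigma$, and let $z,z'\in\sigma$. By comparing areas, at most $C_\varepsilon e^R$ points of $\Gamma z'$ lie within distance $R$ of $z$. Hence
\begin{equation}\label{tail}
\sum_{\gamma:\ \dist(z,\gamma z')\geq D}\cosh^{-4}\frac{\dist(z,\gamma z')}2\leq C'_\varepsilon e^{-D}.
\end{equation}

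Let $\Gamma(N)<\mathrm{PSL}_2(\Z)$ be the principal congruence subgroup of level $N\geq3$, acting on the upper half-plane. Put $A(z)=z+N$, $\tilde p=-N/2+2i$ and $\sigma=[\tilde p,A\tilde p]$. This segment has length $2r$, where $s=\sinh r=N/4$.

\begin{lemma}\label{cusp}
Up to orientation, $\sigma$ is the unique shortest loop at its base point in $\bH/\Gamma(N)$. Moreover $\|\F_\sigma\|_{\Gamma(N)}^2\geq\frac8\pi(r-C_1)$ for a universal constant $C_1$.
\end{lemma}

\begin{proof}
On $\sigma$ we have $2\leq\im z\leq N$. If $\gamma\in\Gamma(N)\setminus\langle A\rangle$, then its lower left entry is a nonzero multiple of $N$, so $\im\gamma z\leq1/(N^2\im z)$. Thus
\[
\dist(z,\gamma z')\geq\ln(4N^2)>2r\qquad(z,z'\in\sigma).
\]
This proves the first assertion. It also shows that the injectivity radius along $\sigma$ is at least $\arcsinh\frac12$. By \eqref{poinc} and \eqref{tail},
\[
\|\F_\sigma\|^2_{\Gamma(N)}=\|\F_\sigma\|^2_{\langle A\rangle}+O(r^2N^{-2}).
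\]

To compute the main term, rescale so that $A(z)=z+1$. The endpoints of $\sigma$ become $\pm\frac12+iy$ with $y=1/(2s)$. They lie on the circle $|z|=R$, where $R=c/(2s)$, and the unit tangent vector of this circle is $(R^2-z^2)/(2R)$. The differentials $e^{ikz}dz^2$ with $k=2\pi n$, $n\geq1$, form an orthogonal basis, with squared norms $1/(4k^3)$. Integration by parts gives
\[
\big|\F_\sigma(e^{ikz}dz^2)\big|=\Big|\int_\sigma e^{ikz}\,\frac{R^2-z^2}{2R}\,dz\Big|=\frac{(1+ky)e^{-ky}}{k^2R}.
\]
Therefore
\[
\|\F_\sigma\|^2_{\langle A\rangle}=\frac8\pi\tanh^2r\sum_{n\geq1}\frac{(1+\pi n/s)^2}n\,e^{-2\pi n/s}\geq\frac8\pi\tanh^2r\,\ln\frac s{2\pi}.
\]
The last expression is $\frac8\pi r+O(1)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{mt-2}]
By enlarging $C$ we may assume $g\geq27$. Put $N=\lfloor g^{1/3}\rfloor$, and let $\bH/\Gamma(N)$ have genus $g_0$ and $n$ cusps. The index of $\Gamma(N)$ is at most $N^3$, so $2g_0-2+n\leq N^3/6$. In particular $g_0+n\leq g$. To each cusp attach a once-punctured hyperbolic surface of positive genus, choosing the genera to have sum $g-g_0$. The result is a nodal surface of genus $g$.

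Open the nodes to geodesics of length $1/i$, keeping the other Fenchel-Nielsen coordinates fixed. We obtain closed surfaces $\bH/\Gamma_i$ of genus $g$ such that, after conjugation, $\Gamma_i$ converges geometrically to $\Gamma(N)$. Let $A_i\in\Gamma_i$ converge to $A$, and put $\sigma_i=[\tilde p,A_i\tilde p]$, of length $2r_i\to2r$. For large $i$ this is the unique shortest loop at its base point $p$, up to orientation. The tail bound \eqref{tail} is uniform in large $i$, so we may pass to the limit in \eqref{poinc}:
\[
\|\F_{\sigma_i}\|_{\Gamma_i}\longrightarrow\|\F_\sigma\|_{\Gamma(N)}.
\]

Fix a large $i$, and choose $\phi$ on $\bH/\Gamma_i$ with $\|\phi\|=1$ and $\F_{\sigma_i}(\phi)=\|\F_{\sigma_i}\|$. Let $X_t$ be the horizontal lift of the unit speed Weil-Petersson geodesic with $X_0=\bH/\Gamma_i$ and $\partial_tX_t|_{t=0}=2\re\phi$. For small $t$ the shortest loop at $p$ stays in the same based homotopy class, so $\inj_{X_t}(p)$ is smooth near $t=0$. Now \eqref{deriv} at $t=0$ shows that $K_g\geq\|\F_{\sigma_i}\|/(4\sqrt{r_i})$. Letting $i\to\infty$ and using Lemma \ref{cusp}, we get
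\[
2\pi K_g^2\geq1-\frac{C_1}r .
\]
Since $r=\arcsinh(N/4)$ is comparable to $\ln g$, the bound follows.
\end{proof}

In particular $K_g\to1/\sqrt{2\pi}$ as $g\to\infty$. This completes the proofs of Theorems \ref{mt} and \ref{mt-2}.

\section{Proof of Theorem \ref{mt-4}}\label{s-sys}

As in \cite{BB22}, we bound the gradient of the length of a systole in terms of the width of its collar. We use a wider collar, and \eqref{pars} in place of Riera's formula. The next lemma is a variant of the systolic collar lemma; compare \cite[Lemma 2.2]{Pa13}.

\begin{lemma}\label{syscollar}
Let $\alpha$ be a shortest closed geodesic of a closed hyperbolic surface $X$, of length $\ell$. In the notation of Section \ref{ss-collar}, the annulus $\{|y|<\theta\}/\langle A\rangle$ about $\alpha$ embeds in $X$ for $\cos\theta=\sqrt5/3$.
\end{lemma}

\begin{proof}
If $\cosh(\ell/2)\leq3/2$, then $\tanh(\ell/2)\leq\sqrt5/3$ and the Collar Lemma applies, since $\alpha$ is simple.

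Suppose $\cosh(\ell/2)\geq3/2$. Then $\cosh(\ell/4)/\cosh(\ell/2)\leq\sqrt5/3=\cos\theta$. Two points of the annulus with the same image in $X$ have lifts $w$ and $\gamma w$, with $\gamma\in\Gamma$, whose real parts differ by at most $\ell/2$. The distance formula in Fermi coordinates gives
\[
\cosh\dist(w,\gamma w)<\frac{\cosh(\ell/2)}{\cos^2\theta}+\tan^2\theta=\frac{2\cosh^2(\ell/4)}{\cos^2\theta}-1\leq\cosh\ell .
\]
Every nontrivial element of $\Gamma$ moves every point by at least $\ell$. So $\gamma$ is trivial and the two points coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-4}]
Let $\alpha$ be a systole of $X$. The derivative of its length in the direction $2\re\phi$ is $\re\F_\alpha(\phi)=\ell\re\phi_0$. By Lemma \ref{syscollar} and \eqref{pars}, $|\ell\phi_0|^2\leq\ell\|\phi\|^2/W_0$, where
\[
W_0=\arcsin\frac23+\frac{2\sqrt5}9>1.2266 .
\]
Hence the gradient of $\sqrt{\ell_\alpha}$ at $X$ has norm at most $1/(2\sqrt{W_0})<0.4515$. Locally $\ell_{sys}$ is the minimum of finitely many smooth length functions. Integrating along the geodesic from $X$ to $Y$ proves the theorem.
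\end{proof}

\end{document}
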